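\documentclass[11pt]{article}
\usepackage[textwidth=15.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Vopt}{V_{\mathsf{opt}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Adaptive randomized pivoting with oversampling:\\ sharp bounds for column subset selection and DEIM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Adaptive Randomized Pivoting, which selects $r$ columns of a matrix from an $r$-dimensional approximation of its row space, to any number $k\ge r$ of columns. The new algorithm selects the columns without accessing the matrix. It returns an unbiased rank-$r$ approximation and lowers the factor $r+1$ in the expected squared Frobenius norm error to $1+r/(k-r+1)$. This is the factor that Guruswami and Sinop obtained with full access to the matrix and without a rank constraint. We prove that, even in their setting, the term $r/(k-r+1)$ is optimal up to a factor $1+o(1)$ as $k-r\to\infty$, uniformly in $r$, and that it is exactly optimal if and only if $r=1$ or $k=r$. For the Discrete Empirical Interpolation Method and for active linear regression, we obtain an unbiased estimator with expected error ratio $1+\eps$ from $\lceil r/\eps\rceil+r-1$ samples. Corresponding bounds follow for CUR and Nystr\"om approximation.
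\end{abstract}

\section{Introduction}

In the Column Subset Selection Problem (CSSP), one is given $A\in\R^{m\times n}$ and looks for a short list $J$ of indices that makes $\|A-\Pi_JA\|_F$ small, where $\Pi_J$ projects orthogonally onto the span of the columns $A(:,J)$. The benchmark is the error of a best rank-$r$ approximation,
\[
 \|A-A\Vopt\Vopt^T\|_F^2=\sum_{i>r}\sigma_i^2(A),
\]
where $\Vopt\in\R^{n\times r}$ holds $r$ dominant right singular vectors.

Cortinovis and Kressner~\cite{CK}, building on a deterministic method by Osinsky~\cite{Os25}, introduced Adaptive Randomized Pivoting (ARP) for this problem. From any $V\in\R^{n\times r}$ with orthonormal columns, ARP draws $r$ indices $J$ such that
\begin{equation}\label{eq:arp}
 \E\|A-A(:,J)V(J,:)^{-T}V^T\|_F^2\le(r+1)\|A-AVV^T\|_F^2 .
\end{equation}
The method is \emph{oblivious}: the indices and the interpolation matrix depend on $V$ only. This is what makes it applicable to the Discrete Empirical Interpolation Method (DEIM), where the data are unknown when the indices are chosen. Epperly~\cite{Ep} related~\eqref{eq:arp} to the results of Derezi\'nski and Warmuth~\cite{DW} on volume sampling for regression.

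With $r$ columns, no method has a factor below $r+1$~\cite{DRVW}, so any improvement must come from oversampling. Guruswami and Sinop~\cite{GS} proved that there are $k\ge r$ columns with
\begin{equation}\label{eq:gs}
 \|A-\Pi_JA\|_F^2\le(1+\varphi)\sum_{i>r}\sigma_i^2(A),\qquad \varphi:=\frac{r}{k-r+1}.
\end{equation}
Their selection needs all of $A$, and $\Pi_JA$ may have rank $k$. The known oblivious methods have weaker guarantees. Volume sampling of $k$ rows of $V$, followed by least squares, does not have a worst-case factor tending to $1$~\cite{DWH18}. Its rescaled variant~\cite{DWH18,DWH22} is unbiased and reaches $1+\eps$ with $k=\mathcal O(r\log r+r/\eps)$. Chen and Price~\cite{CP} need only $k=\mathcal O(r/\eps)$, but give up unbiasedness. The best explicit factors that we know of for general $k$ are those of Dolbeault and Chkifa~\cite{DC},
\begin{equation}\label{eq:dc}
 1+\Big(1-\sqrt{\tfrac{r-1}{k}}\Big)^{-2}\qquad\text{and}\qquad
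 1+\tfrac{r}{k+1}\Big(1-\big(\tfrac{r}{k+1}\big)^{1/4}\Big)^{-7}.
\end{equation}

In this work, we show that obliviousness, unbiasedness, and rank $r$ are all compatible with the factor in~\eqref{eq:gs}. For every $k\ge r$, our algorithm computes from $V$ alone a list $J$ of $k$ indices and a matrix $X\in\R^{r\times k}$ such that $\E[A(:,J)X^T]=AV$ and
\begin{equation}\label{eq:main}
 \E\|A-A(:,J)X^TV^T\|_F^2\le\Big(1+\frac{r}{k-r+1}\Big)\|A-AVV^T\|_F^2;
\end{equation}
see Theorem~\ref{thm:main}. For $k=r$, the algorithm is ARP and~\eqref{eq:main} is~\eqref{eq:arp}. One additional column halves the excess $r$. The factor in~\eqref{eq:main} never exceeds those in~\eqref{eq:dc}; for $k=2r$ and large $r$ it is about $2$ instead of $12.7$.

Our second result, Theorem~\ref{thm:sharp}, concerns optimality. The lower bound $1+r/k$ from~\cite{BDM,GS} matches the excess $\varphi$ in~\eqref{eq:gs} when $k\gg r$, but for $k=2r$ it leaves a gap between $3/2$ and $2$. We prove that the worst-case excess for CSSP is $(1-o(1))\varphi$ whenever $k-r\to\infty$, whatever the size of $r$. In this range, neither~\eqref{eq:gs} nor~\eqref{eq:main} can be improved to leading order. We also show that the worst-case excess equals $\varphi$ only in the classical cases $r=1$ and $k=r$.

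The algorithm combines several existing ideas. Sampling according to the determinant of a weighted Gram matrix is the rescaled volume sampling of~\cite{DWH18}. Choosing each weight so that the trace of an inverse stays fixed comes from the barrier method~\cite{BSS}, which also underlies~\cite{CP,DC}. We handle expected determinants with differential operators and stable polynomials, as in~\cite{MSS}. The new step is to adapt the weights so that the trace of the inverse of the \emph{final} Gram matrix is deterministic. This requires weights that may be negative or infinite, and stability shows that the sampling probabilities remain nonnegative nevertheless.

Section~\ref{sec:cssp} contains the algorithm, its analysis, and a derandomization. Section~\ref{sec:sharp} treats optimality. Sections~\ref{sec:deim} and~\ref{sec:cur} give the consequences for DEIM and for CUR and Nystr\"om approximation.

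\section{Column subset selection with oversampling}\label{sec:cssp}

Throughout this section, $k\ge r\ge1$ and $V\in\R^{n\times r}$ has orthonormal columns. Its rows are denoted by $v_1^T,\dots,v_n^T$. Lists of indices may contain repetitions.

\subsection{The algorithm}

For a polynomial $h$ in the entries of a symmetric matrix $Z$ and a symmetric matrix $C$, let $D_Ch(Z)=\frac{d}{dy}h(Z+yC)|_{y=0}$. We abbreviate $D_v=D_{vv^T}$ and $\partial=D_{\Id}$. These operators commute, $D_vh(0)$ is a quadratic form in $v$, and
\begin{equation}\label{eq:iso}
 \sum_{j=1}^nD_{v_j}=\partial .
\end{equation}
A \emph{history} of length $t$ is a list of pairs $(x_1,q_1),\dots,(x_t,q_t)\in\R^r\times\R$. One should think of $x_i$ as a selected row and of $1/q_i$ as its weight. Let $B\in\R^{t\times r}$ have the rows $x_i^T$ and let $Q=\diag(q_1,\dots,q_t)$. The polynomial of the history is
\begin{equation}\label{eq:h}
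 h(Z):=\prod_{i=1}^t(q_i+D_{x_i})\det Z
 =\det\begin{bmatrix}Q&B\\-B^T&Z\end{bmatrix}
 =\det Q\cdot\det(Z+B^TQ^{-1}B),
\end{equation}
where the last expression requires $Q$ to be invertible. To verify~\eqref{eq:h}, note that the determinant is affine in a rank-one direction, so that $(q+D_x)\det(Z+G)=q\det(Z+G+xx^T/q)$ for $q\neq0$. The block formula extends to singular $Q$ by continuity.

If $t=k$ and $h(0)\ne0$, we can define
\begin{equation}\label{eq:X}
 X:=\begin{bmatrix}0&\Id_r\end{bmatrix}\begin{bmatrix}Q&B\\-B^T&0\end{bmatrix}^{-1}\begin{bmatrix}\Id_k\\0\end{bmatrix},
 \qquad\text{which satisfies } XB=\Id_r .
\end{equation}
For invertible $Q$, this is the weighted least-squares formula $X=(B^TQ^{-1}B)^{-1}B^TQ^{-1}$, and $\partial h(0)/h(0)=\tr(B^TQ^{-1}B)^{-1}$. Algorithm~\ref{alg:main} steers this ratio to the value $\varphi=r/(k-r+1)$, with one factor $1+\partial$ standing in for each index that is yet to be drawn.

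\begin{algorithm}[ht]
\textbf{Input:} $V\in\R^{n\times r}$ with orthonormal columns, integer $k\ge r$

\textbf{Output:} Indices $J=(j_1,\dots,j_k)$ and $X\in\R^{r\times k}$, defining $A\approx A(:,J)X^TV^T$
\begin{algorithmic}[1]
\STATE Set $h_0=\det$ and $\varphi=r/(k-r+1)$
\FOR{$t=1,\dots,k$}
\STATE Set $H=(1+\partial)^{k-t}h_{t-1}$
\STATE Set $a=H(0)$, \ $a'=\partial H(0)$, \ $\beta(v)=D_vH(0)$, \ $\beta'(v)=D_v\partial H(0)$
\STATE Define $q(v)=\dfrac{\varphi\beta(v)-\beta'(v)}{a'-\varphi a}$ and $p(v)=\dfrac{a\,q(v)+\beta(v)}{a+a'}$
\STATE Draw $j_t$ with $\mathbb P\{j_t=j\}=p(v_j)$
\STATE Set $x_t=v_{j_t}$, \ $q_t=q(x_t)$, and $h_t=(q_t+D_{x_t})h_{t-1}$
\ENDFOR
\STATE Compute $X$ from~\eqref{eq:X}
\end{algorithmic}
\caption{Adaptive Randomized Pivoting with oversampling}\label{alg:main}
\end{algorithm}

To show that the algorithm is well defined, we need a standard fact about stable polynomials; see~\cite{BB,MSS}. We include its short proof.

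\begin{lemma}\label{lem:stable}
Let $H\not\equiv0$ arise from $\det$ by applying finitely many operators $q+D_C$, with $q\in\R$ and $C$ positive semi-definite. Then $\lambda\mapsto H(\lambda\Id)$ has only real zeros, and
\[
 \partial H(0)\,D_vH(0)-H(0)\,D_v\partial H(0)\ge0\qquad\text{for all }v\in\R^r.
\]
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the open convex set of complex symmetric matrices with positive definite imaginary part. The determinant has no zero in $\mathcal H$, because $Zw=0$ implies $w^*(\operatorname{Im}Z)w=0$. Suppose that $h$ has no zero in $\mathcal H$. For $Z\in\mathcal H$, all roots $y_i$ of $y\mapsto h(Z+yC)$ lie in the open lower half-plane, so
\begin{equation}\label{eq:im}
 \operatorname{Im}\frac{D_Ch(Z)}{h(Z)}=\operatorname{Im}\sum_i\frac{-1}{y_i}\le0 .
\end{equation}
By the open mapping theorem, $q+D_Ch/h$ either has no zero in $\mathcal H$ or vanishes identically. By induction, $H$ has no zero in $\mathcal H$. As $H$ has real coefficients, the first claim follows. For the second, \eqref{eq:im} gives $\operatorname{Im}\big(D_vH(\mathrm i\delta\Id)\overline{H(\mathrm i\delta\Id)}\big)\le0$ for $\delta>0$. Divide by $\delta$ and let $\delta\to0$.
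\end{proof}

We call a history of length $t\le k$ with polynomial $h_t$ \emph{admissible} if
\[
 F_t:=(1+\partial)^{k-t}h_t\quad\text{satisfies}\quad F_t(0)\ne0,\quad \partial F_t(0)=\varphi F_t(0).
\]
On the line $Z=\lambda\Id$, the operator $\partial$ is $d/d\lambda$, and
\begin{equation}\label{eq:falling}
 (1+\partial)^s\lambda^i\big|_{\lambda=0}=(s)_i:=s(s-1)\cdots(s-i+1).
\end{equation}
Hence $F_0(0)=(k)_r$ and $\partial F_0(0)=r(k)_{r-1}=\varphi\,(k)_r$, so the empty history is admissible.

\begin{lemma}\label{lem:step}
Perform step $t$ of Algorithm~\ref{alg:main} from any admissible history of length $t-1$. Then the denominators are nonzero, $p$ is a positive semi-definite quadratic form, and
\[
 \sum_jq(v_j)=\sum_jp(v_j)=1.
\]
For any $v\in\R^r$, appending $(v,q(v))$ gives $F_t(0)=p(v)F_{t-1}(0)$, and the new history is admissible if $p(v)>0$.
\end{lemma}
\begin{proof}
Let $a''=\partial^2H(0)$. Since $F_{t-1}=(1+\partial)H$, admissibility means that $a+a'\ne0$ and $a'+a''=\varphi(a+a')$. Therefore,
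\begin{equation}\label{eq:disc}
 (a+a')(a'-\varphi a)=a'^2-aa''.
\end{equation}
This number is positive. Indeed, if $a=0$ then $a'\ne0$. If $a\ne0$, it equals $a^2\sum_i\lambda_i^{-2}$, where $\lambda_i$ are the roots of $H(\lambda\Id)$. These are real by Lemma~\ref{lem:stable}, and there is at least one because $a'+a''\neq0$. Inserting the definition of $q$ gives
\[
 a\,q(v)+\beta(v)=\frac{a'\beta(v)-a\beta'(v)}{a'-\varphi a},\qquad
 a'q(v)+\beta'(v)=\varphi\big(a\,q(v)+\beta(v)\big).
\]
The first identity, \eqref{eq:disc}, and Lemma~\ref{lem:stable} show that $p(v)\ge0$. The two left-hand sides are $F_t(0)$ and $\partial F_t(0)$, because $F_t=(q(v)+D_v)H$. This proves the last sentence of the lemma. Finally, \eqref{eq:iso} gives $\sum_j\beta(v_j)=a'$ and $\sum_j\beta'(v_j)=a''$. Both sums in the lemma thus equal $1$, since $\varphi a'-a''=a'-\varphi a$.
\end{proof}

In particular, every run ends with $h_k(0)\ne0$, and $X$ is a left inverse of $B=V(J,:)$.

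\begin{remark}
For $k=r$, Algorithm~\ref{alg:main} is ARP. By~\eqref{eq:h}, $h_t(\lambda\Id)=\lambda^{r-t}\det(\lambda Q+BB^T)$, so $F_t(0)=(r-t)!\det(BB^T)$. Hence $p(v_j)$ is the squared distance of $v_j$ from the span of the earlier rows, divided by $r-t+1$, and $X=V(J,:)^{-1}$.
\end{remark}

\subsection{Implementation}

There is no need to store multivariate polynomials. Given an admissible history, let $G=\sum_{q_i\ne0}x_ix_i^T/q_i$, and let $N$ be an orthonormal basis of the orthogonal complement of $\{x_i:q_i=0\}$. For $x\ne0$, $D_x\det Z$ is $\|x\|_2^2$ times the determinant of the compression of $Z$ to $x^\perp$. Applying this repeatedly shows that $h(Z)$ is a nonzero multiple of $\det(N^T(Z+G)N)$. The multiple cancels in $p$ and $q$, so we drop it. If $N^TGN=\sum_i\theta_iw_iw_i^T$ is a spectral decomposition, then
\[
 h(\lambda\Id)=\chi(\lambda):=\prod_i(\lambda+\theta_i),\qquad
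 D_vh(\lambda\Id)=\sum_i\frac{\chi(\lambda)}{\lambda+\theta_i}\,(v^TNw_i)^2 .
\]
Together with~\eqref{eq:falling}, this yields the matrices of the quadratic forms $p$ and $q$ in $\mathcal O(r^3)$ operations, with the customary count for a spectral decomposition.

To draw $j_t$, we use a binary tree over $\{1,\dots,n\}$ as in~\cite{GKMV}. Each node stores the sum of $v_jv_j^T$ over its leaves, so its probability is one inner product of $r\times r$ matrices. In~\eqref{eq:X}, eliminating the rows with $q_i\ne0$ leaves a system of order at most $2r$. The total cost is
\[
 \mathcal O\big(nr^2+kr^2(r+\log n)\big)
\]
operations. The first term is the cost of ARP in~\cite{CK}.

\subsection{Analysis}

\begin{theorem}\label{thm:main}
Let $A\in\R^{m\times n}$, let $V\in\R^{n\times r}$ have orthonormal columns, and let $k\ge r$. The output of Algorithm~\ref{alg:main} satisfies $\E[A(:,J)X^T]=AV$ and
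\[
 \E\|A-\Pi_JA\|_F^2\le\E\|A-A(:,J)X^TV^T\|_F^2\le\frac{k+1}{k-r+1}\,\|A-AVV^T\|_F^2 .
\]
\end{theorem}
\begin{proof}
The first inequality holds because $\Pi_JA$ is the best approximation from the span of $A(:,J)$. Set $\widetilde A=A-AVV^T$. From $XV(J,:)=\Id$ we obtain $A(:,J)X^T=AV+\widetilde A(:,J)X^T$ and, as $\widetilde AV=0$,
\begin{equation}\label{eq:pyth}
 \|A-A(:,J)X^TV^T\|_F^2=\|\widetilde A\|_F^2+\|\widetilde A(:,J)X^T\|_F^2 .
\end{equation}
Treating the rows of $\widetilde A$ separately, it suffices to show that every $g\in\R^n$ with $V^Tg=0$ satisfies
\begin{equation}\label{eq:goal}
 \E[Xg(J)]=0,\qquad \E\|Xg(J)\|_2^2\le\varphi\|g\|_2^2 .
\end{equation}

As in the analysis of volume sampling~\cite{DW}, we append $g$ to $V$ as an extra column. Consider polynomials in the symmetric matrix $\widehat Z=\big[\begin{smallmatrix}Z&z\\z^T&\mu\end{smallmatrix}\big]$ of order $r+1$, with $\partial$ still acting on $Z$ only. Let $\widehat v_j=(v_j,g_j)$. Since $\sum_j\widehat v_j\widehat v_j^T=\diag(\Id,\|g\|_2^2)$, Lemma~\ref{lem:step} shows that in every step
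\begin{equation}\label{eq:T}
 \sum_j\big(q(v_j)+D_{\widehat v_j}\big)=1+\partial+\|g\|_2^2\,\partial_\mu=:\mathcal T .
\end{equation}
For a history of length $t$ and arbitrary labels $y_1,\dots,y_t\in\R$, define
\begin{equation}\label{eq:uw}
 \widehat F_t=\mathcal T^{k-t}\prod_{i=1}^t\big(q_i+D_{(x_i,y_i)}\big)\det\widehat Z,\qquad
 u_t=-\tfrac12\nabla_z\widehat F_t(0),\qquad w_t=(\partial-\varphi)\widehat F_t(0).
\end{equation}
Suppose that the history is admissible; its vectors need not be rows of $V$. Run the remaining $k-t$ steps of the algorithm, give each new index $j$ the label $g_j$, and let $e=Xy$, where $y\in\R^k$ collects all labels. We claim that
\begin{equation}\label{eq:claim}
 \E[e]=\frac{u_t}{F_t(0)},\qquad \E\|e\|_2^2\le\frac{w_t}{F_t(0)},
\end{equation}
with equality for $t=k$. The proof is by downward induction on $t$.

Let $t=k$, and assume first that $Q$ is invertible. With $G=B^TQ^{-1}B$ and $b=B^TQ^{-1}y$ we have $e=G^{-1}b$. Formula~\eqref{eq:h} in order $r+1$ and a Schur complement give, near $\widehat Z=0$,
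\[
 \widehat F_k(\widehat Z)/F_k(Z)=\mu+y^TQ^{-1}y-(b+z)^T(Z+G)^{-1}(b+z).
\]
Differentiating at $0$ yields
\[
 \nabla_z(\widehat F_k/F_k)(0)=-2e,\qquad \partial(\widehat F_k/F_k)(0)=\|e\|_2^2 .
\]
These two identities use only $F_k(0)\ne0$, so they extend to singular $Q$ by continuity. Combined with $\partial F_k(0)=\varphi F_k(0)$, they give~\eqref{eq:claim} with equality.

Now assume the claim for length $t$, and fix an admissible labelled history of length $t-1$. For $\widehat v=(v,\eta)\in\R^{r+1}$, append $(v,q(v))$ with the label $\eta$. Denote the resulting values of $u_t/F_{t-1}(0)$ and $w_t/F_{t-1}(0)$ by $u(\widehat v)$ and $w(\widehat v)$. Both are polynomials in $\widehat v$. If $p(v)>0$, Lemma~\ref{lem:step} and the induction hypothesis give
\[
 u(\widehat v)=p(v)\,\E_{\widehat v}[e],\qquad w(\widehat v)\ge p(v)\,\E_{\widehat v}\|e\|_2^2,
\]
where $\E_{\widehat v}$ refers to the run from the extended history. In particular,
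\[
 w(\widehat v)\ge0,\qquad \|u(\widehat v)\|_2^2\le p(v)\,w(\widehat v).
\]
As $p$ is a nonzero positive semi-definite form, the set $\{p>0\}$ is dense, and these two inequalities hold for \emph{all} $\widehat v$. An index with $p(v_j)=0$ therefore has $u(\widehat v_j)=0$ and $w(\widehat v_j)\ge0$. Using~\eqref{eq:T}, we conclude that
\[
 \E[e]=\sum_{j=1}^nu(\widehat v_j)=\frac{u_{t-1}}{F_{t-1}(0)},\qquad
 \E\|e\|_2^2\le\sum_{j=1}^nw(\widehat v_j)=\frac{w_{t-1}}{F_{t-1}(0)},
\]
which proves the claim.

It remains to evaluate~\eqref{eq:claim} for $t=0$. The polynomial $\widehat F_0=\mathcal T^k\det\widehat Z$ is even in $z$, so $u_0=0$. At $Z=\lambda\Id$, $z=0$, $\mu=0$ it equals $k\|g\|_2^2(1+\partial)^{k-1}\lambda^r$. By~\eqref{eq:falling},
\[
 w_0=k\big(r(k-1)_{r-1}-\varphi\,(k-1)_r\big)\|g\|_2^2=(k)_r\big(r-\varphi(k-r)\big)\|g\|_2^2=\varphi F_0(0)\|g\|_2^2 .
\]
This establishes~\eqref{eq:goal}.
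\end{proof}

For $k=r$, the result is stated in~\cite{CK} with equality. Indices of probability zero can make the inequality strict, as happens when $V$ is a coordinate vector.

\subsection{Derandomization}

When $A$ is available, the quantities $w_t$ can guide a deterministic selection.

\begin{corollary}\label{cor:det}
Given $A$, $V$, and $k\ge r$, one can compute $k$ indices $J$ and $X\in\R^{r\times k}$ with
\[
 \|A-A(:,J)X^TV^T\|_F^2\le(1+\varphi)\|A-AVV^T\|_F^2
\]
deterministically, in a number of arithmetic operations that is polynomial in $m$, $n$, and $k$.
\end{corollary}
\begin{proof}
Let $\Omega_t$ be the sum of $w_t/F_t(0)$ over the rows $g^T$ of $\widetilde A$. The preceding proof shows that $\Omega_0=\varphi\|\widetilde A\|_F^2$, that $\Omega_k=\|\widetilde A(:,J)X^T\|_F^2$, and that the conditional mean of $\Omega_t$ is at most $\Omega_{t-1}$. Choose $j_t$ to minimize $\Omega_t$ among the indices with $p(v_j)>0$, and apply~\eqref{eq:pyth}. To evaluate $w_t$, one needs the product in~\eqref{eq:uw} only at $\widehat Z=\diag(\lambda\Id,\mu)$. This is a bivariate polynomial of degree at most $r+1$, which is obtained by interpolation from the block determinant in~\eqref{eq:h}.
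\end{proof}

For $V=\Vopt$, this gives~\eqref{eq:gs} with an approximation of rank at most $r$.

\section{Optimality of the error bound}\label{sec:sharp}

Let $\gamma(r,k)$ be the smallest constant such that every real matrix $A$ has a set $J$ of at most $k$ column indices with $\|A-\Pi_JA\|_F^2\le\gamma(r,k)\sum_{i>r}\sigma_i^2(A)$. A lower bound on $\gamma$ applies to every selection method, whether or not it is oblivious, unbiased, or restricted to rank $r$.

\begin{theorem}\label{thm:sharp}
Let $k\ge r\ge1$ and $\varphi=r/(k-r+1)$.
\begin{enumerate}
\item[(a)] $\max\{1+r/k,\,(1+\varphi)/4\}\le\gamma(r,k)\le1+\varphi$.
\item[(b)] For every $\delta>0$ there is $\ell_0$ such that $\gamma(r,k)\ge1+(1-\delta)\varphi$ for all $r,k$ with $k-r\ge\ell_0$.
\item[(c)] $\gamma(r,k)=1+\varphi$ if and only if $r=1$ or $k=r$.
\end{enumerate}
\end{theorem}

Part (a) collects known or elementary bounds. The new statements are (b) and the strict inequality in (c). We write $\ell=k-r$ throughout this section.

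\subsection{Reduction to submatrices of orthonormal bases}

For an $a\times b$ matrix $M$, let $\iota(M)=\sum_{i\le\min\{a,b\}}\sigma_i(M)^{-2}$. This is $\|M^\dagger\|_F^2$ if $M$ has full rank, and $\infty$ otherwise. The following reduction is due to Osinsky~\cite{Os23}; see also~\cite[Sec.~2]{KO}.

\begin{lemma}\label{lem:red}
Let $[V\ W]\in\R^{n\times n}$ be orthogonal, with $V\in\R^{n\times r}$ and $n>k$. Then
\[
 \gamma(r,k)\ge\min_{|J|=k}\frac{\iota(W(J^c,:))}{n-r}=1+\min_{|J|=k}\frac{\iota(V(J,:))-k}{n-r}.
\]
\end{lemma}
\begin{proof}
Take $A$ with $A^TA=WW^T+\delta^{-1}VV^T$ and $0<\delta<1$, so that $\sum_{i>r}\sigma_i^2(A)=n-r$. Write $V_c=V(J^c,:)$ and $W_c=W(J^c,:)$. The error $\|A-\Pi_JA\|_F^2$ is the trace of a Schur complement of $A^TA$, and thus equals $\tr(W_cW_c^T+\delta V_cV_c^T)^{-1}$. Letting $\delta\to0$ gives the inequality. The matrices $W_cW_c^T=\Id_{n-k}-V_cV_c^T$ and $V(J,:)^TV(J,:)=\Id_r-V_c^TV_c$ have the same eigenvalues apart from $1$. Hence $\iota(W_c)-(n-k)=\iota(V(J,:))-r$.
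\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
The upper bound is~\eqref{eq:gs}. By the Schur--Horn theorem, for every $n>r$ we can choose $V$ with all squared row norms equal to $r/n$. The inequality between the arithmetic and harmonic means gives
\[
 \iota(V(J,:))\ge rn/k,\qquad \iota(W(J^c,:))\ge(n-k)n/(n-r).
\]
The first bound and $n\to\infty$ yield $\gamma\ge1+r/k$. The second, with $n=r+1$, yields $\gamma(r,r)\ge r+1$. For $\ell\ge1$ and $n=r+2\ell$, it yields $\gamma\ge(r+2\ell)/(4\ell)\ge(1+\varphi)/4$.
\end{proof}

\subsection{Bases without good submatrices}

To prove (b), we construct a basis in which no set of rows is noticeably better conditioned than a Gaussian matrix of the same shape. It comes from a graph without short cycles. Such graphs also appear in lower bounds for spectral sparsification~\cite{ST}. Here, they make the resolvent computation behind the Marchenko--Pastur law valid, as an inequality, for all row subsets at once.

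\begin{proposition}\label{prop:frame}
For every $\eps\in(0,1)$ there are integers $L>1/\eps$ and $d_0\ge1$ with the following property. For every positive multiple $d$ of $d_0$, there is $U\in\R^{Ld\times d}$ with orthonormal columns such that every nonempty set $S$ of rows with $\alpha:=|S|/d\le1/\eps$ satisfies
\[
 \iota(U(S,:))\ge Ld\,\Big(\frac{\min\{\alpha,1\}}{|\alpha-1|+\eps}-\eps\Big).
\]
\end{proposition}
\begin{proof}
Set $\lambda=\eps^2/2$ and $\eta=\eps^2/3$. Choose positive integers $s$, $L$, $\Delta=Ls$, and $\kappa$, in this order, such that
\[
 s\ge\frac{10}{\lambda^3\eps^2\eta^2},\qquad L\ge\frac{3}{\eps\eta^2\lambda},\qquad
 \frac1\lambda\Big(\frac{\Delta}{\Delta+\lambda}\Big)^{\kappa+1}\le\frac1{s^2}.
\]
Finite bipartite graphs with any two prescribed degrees $\ge2$ and arbitrarily large girth exist~\cite{FLSUW}. Take one of girth greater than $2\kappa+2$, with row vertices of degree $s$ and column vertices of degree $\Delta$. Let $d_0$ be its number of column vertices. Disjoint copies give such a graph with $d$ column vertices and $Ld$ row vertices. Let $N\in\R^{Ld\times d}$ have the entries $N_{ia}=s^{-1/2}$ if $i\sim a$, and $0$ otherwise. Denote its rows by $x_i^T$, and note that $\|N\|_2^2\le\|N\|_1\|N\|_\infty=\Delta$.

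\emph{Step 1: Local estimates.} Fix $S$, and put
\[
 G=\sum_{i\in S}x_ix_i^T,\qquad R=(G+\lambda\Id)^{-1},\qquad G^i=G-x_ix_i^T,\qquad R^i=(G^i+\lambda\Id)^{-1}\quad(i\in S).
\]
We use the decay of the entries of an inverse, in the manner of~\cite{DMS}. Two distinct neighbors $a,b$ of $i$ are not joined by a path of length at most $2\kappa$ that avoids $i$. In the series $R^i=\sum_{j\ge0}(\Delta\Id-G^i)^j/(\Delta+\lambda)^{j+1}$, the terms with $j\le\kappa$ therefore vanish in position $(a,b)$. It follows that $|R^i_{ab}|\le s^{-2}$. For $a\sim i$, define
\[
 \zeta_{ia}=\sqrt s\,(R^ix_i)_a=\sum_{b\sim i}R^i_{ab},\qquad y_i=x_i^TR^ix_i=\frac1s\sum_{a\sim i}\zeta_{ia}\ge0 .
\]
Then $|\zeta_{ia}-R^i_{aa}|\le1/s$ and $|\zeta_{ia}|\le2/\lambda$. The Sherman--Morrison formula gives $Rx_i=R^ix_i/(1+y_i)$ and $R_{aa}=R^i_{aa}-\zeta_{ia}^2/(s(1+y_i))$. Thus $|R_{aa}-\zeta_{ia}|\le5/(s\lambda^2)$, and
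\begin{equation}\label{eq:local}
 \frac1s\sum_{a\sim i}\zeta_{ia}R_{aa}\ge\frac1s\sum_{a\sim i}\zeta_{ia}^2-\frac{10}{s\lambda^3}\ge y_i^2-\frac{10}{s\lambda^3}.
\end{equation}

\emph{Step 2: An inequality for the trace.} The diagonal of $\Id-\lambda R=RG$ reads
\begin{equation}\label{eq:diag}
 1-\lambda R_{aa}=\sum_{i\in S,\ i\sim a}\frac{\zeta_{ia}}{s(1+y_i)} .
\end{equation}
Let $u=1-\lambda\tr(R)/d\in[0,1]$. Summing~\eqref{eq:diag} over $a$ gives
\[
 \sum_{i\in S}\frac{y_i}{1+y_i}=du,\qquad\text{and hence}\qquad\sum_{i\in S}\frac1{1+y_i}=d(\alpha-u).
\]
Now multiply~\eqref{eq:diag} by $R_{aa}$ before summing. By~\eqref{eq:local} and the concavity of $x\mapsto x(1-\lambda x)$,
\[
 \sum_{i\in S}\frac{y_i^2}{1+y_i}-\frac{10\alpha d}{s\lambda^3}\le\sum_aR_{aa}(1-\lambda R_{aa})\le\frac{d\,u(1-u)}{\lambda}.
\]
The Cauchy--Schwarz inequality $\big(\sum\frac{y_i}{1+y_i}\big)^2\le\sum\frac{y_i^2}{1+y_i}\sum\frac1{1+y_i}$ and the choice of $s$ yield
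\begin{equation}\label{eq:mp}
 u^2\le u(1-u)(\alpha-u)/\lambda+\eta^2 .
\end{equation}
Define
\[
 \xi=\frac1d\sum_{j\le\min\{|S|,d\}}\frac1{\sigma_j^2(N(S,:))+\lambda},\qquad
 \xi_0=\frac{\min\{\alpha,1\}}{|\alpha-1|+\eps}\le\frac1\eps .
\]
Then $u=\min\{\alpha,1\}-\lambda\xi$ and $(1-u)(\alpha-u)=\lambda\xi(|\alpha-1|+\lambda\xi)$. Distinguishing $u\le\eta$ from $u>\eta$, we deduce from~\eqref{eq:mp} that $u\le\xi(|\alpha-1|+\lambda\xi)+\eta$, that is,
\[
 \min\{\alpha,1\}-\eta\le\xi\,(|\alpha-1|+\lambda+\lambda\xi).
\]
If $\xi\le1/\eps$, then $\lambda+\lambda\xi\le\eps$, and we obtain $\xi\ge\xi_0-\eps/3$. This bound is trivial if $\xi>1/\eps$.

\emph{Step 3: Orthonormalization.} The matrix $M=N^TN/L$ has unit diagonal. As there are no $4$-cycles, each of its rows has $\Delta(s-1)$ further nonzero entries, all equal to $1/\Delta$. Hence $\|M-\Id\|_F^2\le d/L$. The spectral projector $P$ of $M$ for the eigenvalues below $1-\eta$ thus has rank $c\le d/(L\eta^2)\le\eps\lambda d/3$. Define $U$ by a polar decomposition $N=\sqrt L\,UM^{1/2}$. From $M\succeq(1-\eta)(\Id-P)$ and interlacing, we get
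\[
 \sigma_j^2(N(S,:))\ge(1-\eta)L\,\sigma_{j+c}^2(U(S,:)),\qquad j+c\le\min\{|S|,d\}.
\]
The at most $c$ remaining terms of $d\xi$ are bounded by $1/\lambda$ each. Consequently,
\[
 \frac{\iota(U(S,:))}{Ld}\ge(1-\eta)\Big(\xi-\frac\eps3\Big)\ge(1-\eta)\Big(\xi_0-\frac{2\eps}3\Big)\ge\xi_0-\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
By passing to subsequences, it suffices to prove $\liminf(\gamma-1)/\varphi\ge1$ along every sequence of pairs $(r,k)$ with $\ell\to\infty$ and $k/r\to\rho\in[1,\infty]$. For $\rho=\infty$, this follows from $\gamma\ge1+r/k$.

Let $1<\rho<\infty$, so that $r\to\infty$ and $\varphi\to1/(\rho-1)$. Fix $\eps<1/\rho$. In Proposition~\ref{prop:frame}, take the largest multiple $d$ of $d_0$ with $d\le r$, and set $V=\diag(U,\Id_{r-d})$. Then $n-r=(L-1)d$, and eventually $n>k$. A set $J$ with $\iota(V(J,:))<\infty$ consists of the last $r-d$ rows and a set $S$ of $d+\ell$ rows of $U$. Since $|S|/d\to\rho$, Lemma~\ref{lem:red} gives
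\[
 \liminf(\gamma-1)\ge\frac{L}{L-1}\Big(\frac1{\rho-1+\eps}-\eps\Big)-\frac{\rho}{L-1}.
\]
As $\eps\to0$, we have $L\to\infty$, and the right-hand side tends to $1/(\rho-1)$.

Let $\rho=1$, so that $\varphi\sim r/\ell\to\infty$. This time, we use $U$ to build the complement $W$. Fix $\theta,\eps\in(0,1)$, and let $d$ be the smallest multiple of $d_0$ with $d\ge\ell/\theta$. Set $n=r+d>k$ and $\tau=\lfloor n/(Ld)\rfloor$. Then $\ell/d\to\theta$ and $\tau Ld/r\to1$. Let $W\in\R^{n\times d}$ consist of $\tau$ stacked copies of $U/\sqrt\tau$, followed by zero rows. If $\iota(W(J^c,:))<\infty$, then $W(J^c,:)$ consists of $d-\ell$ different rows of $U/\sqrt\tau$. Lemma~\ref{lem:red} and Proposition~\ref{prop:frame} give
\[
 \gamma\ge\tau L\Big(\frac{1-\ell/d}{\ell/d+\eps}-\eps\Big),\qquad\text{so that}\qquad
 \liminf\frac{\gamma-1}{\varphi}\ge\theta\Big(\frac{1-\theta}{\theta+\eps}-\eps\Big).
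\]
Let $\eps\to0$ and then $\theta\to0$.
\end{proof}

\begin{remark}
Every $V$ has $k$ rows with $\iota(V(J,:))\le r(n-r+1)/(k-r+1)$~\cite{AB}, and no better general bound is known~\cite{KO}. Proposition~\ref{prop:frame} shows that this bound cannot be improved by a constant factor at any fixed ratio $k/r>1$.
\end{remark}

\subsection{The cases of equality}

In view of (b), one might expect $\gamma(r,k)=1+\varphi$ for all $r$ and $k$. A compactness argument shows that this is false.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Equality for $r=1$ and for $k=r$ follows from the proof of (a). Let $r\ge2$ and $\ell\ge1$, and suppose that $\gamma=1+\varphi$. Then there is a sequence of matrices $A$ with $\sum_{i>r}\sigma_i^2(A)=1$ and $\min_{|J|\le k}\|A-\Pi_JA\|_F^2=1+c$, where $c\to\varphi$. We suppress the sequence index, and may assume that $A$ has rank greater than $k$. Let $V=\Vopt$ and $K=\widetilde A^T\widetilde A$, so that $\tr K=1$.

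We first show that $\|K\|_F\to0$. Let $e_j(\cdot)$ denote the $j$th elementary symmetric polynomial of the eigenvalues. Volume sampling of $k$ columns has expected squared error $(k+1)e_{k+1}(A^TA)/e_k(A^TA)$; see~\cite{DRVW,GS}. Newton's inequalities give
\[
 (j+1)e_{j+1}(K)\le2e_2(K)e_j(K)=(1-\|K\|_F^2)e_j(K),\qquad j\ge1.
\]
With $\Lambda=\diag(\sigma_1^2(A),\dots,\sigma_r^2(A))$, it follows that
\[
 e_{k+1}(A^TA)=\sum_{i=0}^re_i(\Lambda)e_{k-i+1}(K)\le\frac{1-\|K\|_F^2}{\ell+1}\,e_k(A^TA).
\]
Hence $1+c\le(1+\varphi)(1-\|K\|_F^2)$, which forces $\|K\|_F\to0$.

Next, for every list $J$ of $k$ indices, with repetitions allowed,
\begin{equation}\label{eq:P}
 P(\lambda):=\det\begin{bmatrix}K(J,J)&V(J,:)\\-V(J,:)^T&\lambda\Id\end{bmatrix}\quad\text{satisfies}\quad P'(0)\ge cP(0).
\end{equation}
By continuity, it is enough to check this with $Q=K(J,J)+\delta\Id$, $\delta>0$, in place of $K(J,J)$. If $B=V(J,:)$ has rank less than $r$, then $P(0)=0\le P'(0)$. Otherwise, $X=(B^TQ^{-1}B)^{-1}B^TQ^{-1}$ is a left inverse of $B$, and~\eqref{eq:pyth} gives
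\[
 P'(0)/P(0)=\tr(B^TQ^{-1}B)^{-1}=\tr(XQX^T)\ge\|\widetilde A(:,J)X^T\|_F^2\ge c.
\]

Let $\omega_j=(\|v_j\|_2^2+K_{jj})^{1/2}$, and draw $j_1,\dots,j_k$ independently with probabilities $\omega_j^2/(r+1)$. The pairs $(x_i,q_i)=(v_{j_i}/\omega_{j_i},K_{j_ij_i}/\omega_{j_i}^2)$ lie in the compact set $\{(x,q):q\ge0,\ \|x\|_2^2+q=1\}$. Their common law $\nu$ satisfies
\begin{equation}\label{eq:moments}
 \int xx^T\,d\nu=\frac{\Id}{r+1},\qquad\int q\,d\nu=\frac1{r+1}.
\end{equation}
Let $h$ be the polynomial~\eqref{eq:h} of this history, and regard $\psi=(\partial-\varphi)h(0)$ as a polynomial in the $k$ pairs. The inequality~\eqref{eq:P} is preserved if row and column $i$ are divided by $\omega_{j_i}$ for $i=1,\dots,k$. The scaled matrix differs from the block matrix in~\eqref{eq:h}, with $Z=\lambda\Id$, only in the off-diagonal entries of its leading block. These are bounded by $1$ and have second moment $\|K\|_F^2/(r+1)^2\to0$. As polynomials are Lipschitz on bounded sets and $c\to\varphi$, we obtain $\E\max\{-\psi,0\}\to0$.

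Pass to a subsequence along which the laws converge weakly, and now let $\nu$ denote the limit, with support $\Sigma$. It satisfies~\eqref{eq:moments}, and $\psi\ge0$ on $\Sigma^k$. By~\eqref{eq:moments} and the admissibility of the empty history,
\[
 \int\psi\,d\nu^{\otimes k}=(r+1)^{-k}(\partial-\varphi)F_0(0)=0 .
\]
Thus $\psi=0$ on $\Sigma^k$. Fix one pair $(x,q)\in\Sigma$ and integrate over the other $k-1$. By~\eqref{eq:falling},
\[
 0=(\partial-\varphi)(1+\partial)^{k-1}\big(q\lambda^r+\|x\|_2^2\lambda^{r-1}\big)\big|_{\lambda=0}=(k-1)_{r-2}\,\big(rq-\|x\|_2^2\big).
\]
It follows that $q=1/(r+1)$ on $\Sigma$. By~\eqref{eq:moments}, we can choose $k$ pairs from $\Sigma$, with repetitions, whose vectors span a space of dimension exactly $r-1\ge1$. For these, $B^TQ^{-1}B$ is positive semi-definite of rank $r-1$, so $h(0)=0<\partial h(0)$. This contradicts $\psi=0$.
\end{proof}

\section{DEIM and active regression}\label{sec:deim}

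In DEIM, a vector $f\in\R^n$ is approximated in the span of $V$ from a few of its entries, whose positions are fixed before $f$ is known. Theorem~\ref{thm:main} with $A=f^T$ gives the following result.

\begin{corollary}\label{cor:deim}
Let $J$ and $X$ be returned by Algorithm~\ref{alg:main}. For every $f\in\R^n$, the approximation $\widehat f=VXf(J)$ satisfies
\[
 \E[\widehat f\,]=VV^Tf,\qquad \E\|f-\widehat f\|_2^2\le(1+\varphi)\|f-VV^Tf\|_2^2 .
\]
In particular, the factor is at most $1+\eps$ for $k=\lceil r/\eps\rceil+r-1$.
\end{corollary}

For a least-squares problem $\min_c\|Mc-f\|_2$ with a full-rank matrix $M$ and QR decomposition $M=VR$, the vector $R^{-1}Xf(J)$ is thus an unbiased estimator of the solution. Its expected loss is within $1+\eps$ of the minimum. This removes the term $r\log r$ from the sample size in~\cite{DWH18,DWH22}, and shows that the order $r/\eps$ of~\cite{CP} can be reached without bias.

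A randomized linear method that reads $k$ entries of $f$, chosen independently of $f$, can be applied to all rows of a matrix at once. Its worst-case factor is therefore at least $\gamma(r,k)$, and the lower bounds of Theorem~\ref{thm:sharp} apply.

\section{CUR and Nystr\"om approximation}\label{sec:cur}

The reductions used in~\cite{CK} carry over to the oversampled setting. For a CUR approximation, first run Algorithm~\ref{alg:main} on $V$ to obtain $J$ and $X$. Let $W$ be an orthonormal basis of the range of $A(:,J)X^T$. Then run the algorithm on $W$, again with $k$ indices, to obtain $I$ and $Y$. Set $\widehat A=WYA(I,:)$, or $\widehat A=0$ if $W$ is empty.

\begin{corollary}
The matrix $\widehat A$ has the form $A(:,J)\,U\,A(I,:)$ with $U$ of rank at most $r$. It is computed from $V$ and from $k$ columns and $k$ rows of $A$, and
\[
 \E\|A-\widehat A\|_F^2\le(1+\varphi)^2\|A-AVV^T\|_F^2 .
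\]
\end{corollary}
\begin{proof}
The matrix $W$ has at most $r$ columns, all in the span of $A(:,J)$, which gives the stated form. The factor in Theorem~\ref{thm:main} increases with $r$. Applying the theorem to $A^T$ and $W$ therefore gives
\[
 \E\big[\|A-\widehat A\|_F^2\mid J,X\big]\le(1+\varphi)\|A-WW^TA\|_F^2\le(1+\varphi)\|A-A(:,J)X^TV^T\|_F^2 .
\]
Take expectations and apply the theorem to $A$ and $V$.
\end{proof}

For $V=\Vopt$, we see that $\lceil r/\eps\rceil+r-1$ rows and columns suffice for a rank-$r$ CUR approximation whose Frobenius norm error is within $1+\eps$ of the best. The order $r/\eps$ is due to Boutsidis and Woodruff~\cite{BW}. For $k=r$, we recover the factor $(r+1)^2$ from~\cite{CK}.

\begin{corollary}
Let $A\in\R^{n\times n}$ be symmetric positive semi-definite, and let $J$ and $X$ be returned by Algorithm~\ref{alg:main}. Then $\widehat A=A(:,J)X^T\big(XA(J,J)X^T\big)^\dagger XA(J,:)$ has rank at most $r$, and its nuclear norm error satisfies
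\[
 \E\|A-\widehat A\|_*\le(1+\varphi)\|(\Id-VV^T)A(\Id-VV^T)\|_* .
\]
\end{corollary}
\begin{proof}
Write $A=M^TM$, and let $\Pi$ be the orthogonal projector onto the range of $M(:,J)X^T$. Then $\widehat A=M^T\Pi M$, so
$\|A-\widehat A\|_*=\|M-\Pi M\|_F^2\le\|M-M(:,J)X^TV^T\|_F^2$. Now apply Theorem~\ref{thm:main} to $M$.
\end{proof}

\section{Conclusions}

With adaptively chosen signed weights, Adaptive Randomized Pivoting extends to any number $k\ge r$ of indices. It remains oblivious and unbiased, and its error factor drops to $1+r/(k-r+1)$. As $k-r$ grows, no column selection method has a smaller worst-case excess to leading order, even with full access to the matrix.

Two questions remain open. First, for $r\ge2$ and bounded $k-r\ge1$, we have shown that the optimal constant $\gamma(r,k)$ lies strictly below our factor, by a ratio of at most $4$, but we have not determined it. Second, our analysis assumes exact arithmetic, and we have not tested the algorithm numerically. Signed weights can cause cancellation, so a stable floating-point implementation needs further study.

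\end{document}
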